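\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\PP}{\mathbf P}
\newcommand{\BB}{\mathfrak B}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\jx}{\langle \xi\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title[A short proof of the VPB limit of the VMB system]{A short proof of the global-in-time Vlasov--Poisson--Boltzmann limit of the Vlasov--Maxwell--Boltzmann system}
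\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Lei and Zhao studied the two-species Vlasov--Maxwell--Boltzmann system near a Maxwellian, globally in time, as the light speed tends to infinity. We give a much shorter proof of their two theorems. The theorem for hard spheres is proved as stated. The theorem for soft potentials is proved after two corrections, which an example shows to be necessary, and for all cutoff potentials $-3<\gamma\le1$ at once. No asymptotic expansion is used. The weak damping of the transverse electromagnetic field is compensated by dispersion and by one time derivative in the energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Let $\eps\in(0,1]$ be the inverse of the light speed, and normalize the other physical constants to one. The densities $F_\pm(t,x,v)$, $x,v\in\mathbb R^3$, of a collisional plasma in the magnetic field $\BB+B(t,x)$, with $\BB$ constant, satisfy
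\[
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm\big(E+\eps v\times(\BB+B)\big)\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),
\]
\[
Q(F,G)=\iint_{\mathbb R^3\times\mathbb S^2}|v-u|^\gamma\,\mathbf b\Big(\omega\cdot\frac{v-u}{|v-u|}\Big)\{F(v')G(u')-F(v)G(u)\}\,d\omega\,du .
\]
Here $v'=v-((v-u)\cdot\omega)\omega$, $u'=u+v-v'$, $-3<\gamma\le1$, and $0\le\mathbf b(z)\le C|z|$, $\mathbf b\not\equiv0$. Hard spheres correspond to $\gamma=1$, $\mathbf b=C|z|$.

Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\pm=\mu+\sqrt\mu f_\pm$, $f=[f_+,f_-]$ and $U=(f,E,B)$. With $q_0=\mathrm{diag}(1,-1)$, $q_1=[1,-1]$ and $\chi=v\sqrt\mu\,q_1$, the kinetic equation becomes
\begin{equation}\label{kin}
\partial_tf+\cL f-E\cdot\chi=S,\qquad S=\cF(U)f+\Gamma(f,f),
\end{equation}
where
\begin{gather*}
\cL=v\cdot\nabla_x+\eps\Omega+L,\qquad \Omega=q_0(v\times\BB)\cdot\nabla_v,\\
\cF(U)=-\cT+\tfrac12q_0E\cdot v,\qquad \cT=q_0(E+\eps v\times B)\cdot\nabla_v,\\
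\Gamma_\pm(g,h)=\mu^{-1/2}Q\big(\sqrt\mu g_\pm,\sqrt\mu(h_++h_-)\big),\qquad
Lg=-\Gamma(\sqrt\mu[1,1],g)-\Gamma(g,\sqrt\mu[1,1]).
\end{gather*}
The charge and the current are $\rho=\rho[f]=\langle f,\sqrt\mu q_1\rangle$ and $j=j[f]=\langle f,\chi\rangle$. The Vlasov--Maxwell--Boltzmann (VMB) system couples \eqref{kin} to
\begin{equation}\label{max}
\partial_tE-\eps^{-1}\nabla\times B=-j,\quad \partial_tB+\eps^{-1}\nabla\times E=0,\quad \nabla\cdot E=\rho,\quad\nabla\cdot B=0 .
\end{equation}
The Vlasov--Poisson--Boltzmann (VPB) system couples it to
\begin{equation}\label{poi}
B=0,\qquad \nabla\times E=0,\qquad\nabla\cdot E=\rho .
\end{equation}
Initial data are always assumed to satisfy the constraints. We want estimates for VMB that are uniform in $\eps$ and $t$, and a bound on its distance to VPB.

For $\eps=1$, global solutions near $\mu$ are due to Guo \cite{G03} and Strain \cite{St} for hard spheres, and to Duan, Lei, Yang and Zhao \cite{DLYZ} for very soft potentials. Without collisions, the limit $\eps\to0$ was justified on finite time intervals in \cite{AU,De,Sc}; see \cite{Sm} for a recent linear result that is uniform in time. The closest work, whose theorems we reprove, is that of Jiang, Lei and Zhao \cite{JLZ}. None of its lemmas is used below.

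\subsection{Notations}
\begin{itemize}
\item Constants $c,C$ and those in $\lesssim$ depend only on the collision kernel, on an upper bound for $|\BB|$, and on the parameters $N,q$ below.
\item $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$ and $\nabla=\nabla_x$. The tensor $\nabla_v^lg$ carries its Euclidean norm. We write $\jv=(1+|v|^2)^{1/2}$, likewise $\jk$ and $\jx$, and $\jt=1+t$.
\item $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $L^2_v$, while $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2_{x,v}$ or $L^2_x$. The spaces $H^n$ and $\dot H^s$ involve only $x$-derivatives.
\item The collision frequency is $\nu\sim\jv^\gamma$. A subscript $\nu$ or $1/\nu$ on a norm inserts the factor $\nu^{1/2}$ or $\nu^{-1/2}$; for $U$ it affects only $f$. We set $|g|_\sharp=|\jv^3g|_{H^2_v}$ and $|g|_-=\sum_{\pm,|\beta|\le3}|\langle g_\pm,v^\beta\sqrt\mu\rangle|$.
\item The Fourier variable of $x$ is $k$, and $\kappa=|k|/\jk$, $\xi=k/\eps$. The curl-free and divergence-free parts of $E$ are $E_L$ and $E_T$. The transverse field is $W=(E_T,B)$.
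\item $\PP$ is the orthogonal projection onto $\ker L$, and $f^\perp=f-\PP f$. Thus
\[
(\PP f)_\pm=\big(a\pm\tfrac12\rho+b\cdot v+\vartheta(|v|^2-3)\big)\sqrt\mu .
\]
\end{itemize}

We use two classical facts about $L=\nu-K$. First, $\langle Lg,g\rangle\gtrsim|g^\perp|_\nu^2$ \cite{G03,DLYZ}. Second, $K$ is compact from $L^2(\nu\,dv)$ to $L^2(\nu^{-1}dv)$ \cite{LS}. The other collision estimates are proved in Lemma \ref{coll}.

The operator $\cT$ is skew-symmetric, and $|\cT g|_-\lesssim|(E,B)|\,|g|$. Since $\PP\Gamma(f,f)=0$, integration by parts in $v$ shows that $\rho[S]=0$ and that $\PP S$ is a linear function of $\rho E+\eps j\times B$ and $j\cdot E$. Together with Lemma \ref{coll}(a), this gives
\begin{equation}\label{quad}
|S|_{1/\nu}\lesssim|U|_\nu|f|_\sharp,\qquad|\PP S|\lesssim|(\rho,j)|\,|(E,B)|
\end{equation}
at each point $x$. The same bounds hold for Fourier transforms, with convolutions in place of products.

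\section{Main results and ideas}

\subsection{Main results}

\subsubsection{The hard sphere model}
Let $\cE=\|f\|^2_{H^3_{x,v}}+\|(E,B)\|_{H^3}^2$ and
\[
\cD=\sum_{|\alpha|+|\beta|\le3}\|\partial^\alpha_\beta f^\perp\|_\nu^2+\|\nabla\PP f\|_{H^2}^2+\|\rho\|^2+\eps^2\|E+\eps b\times\BB\|^2+\eps^2\|\nabla(E,B)\|_{H^1}^2 .
\]
The following is Theorem 2.1 of \cite{JLZ}.

\begin{theorem}\label{T1}
Consider hard spheres. There is $\delta_0>0$, independent of $\eps$, such that for $F_0\ge0$ and $\cE(0)\le\delta_0^2$ the VMB system has a unique global solution, with $F\geq0$ and
\[
\cE(t)+\int_0^t\cD\,dt'\lesssim\cE(0)\qquad(t\ge0).
\]
\end{theorem}

\subsubsection{Soft potentials and the other cutoff potentials}
Fix $-3<\gamma\le1$, $N\ge9$, $0<q\le\frac18$ and $\frac12\le\varrho\le1$. Set
\[
Y_N(U_0)=\sum_{|\alpha|+|\beta|\le N}\|e^{q\jv^2}\partial^\alpha_\beta f_0\|+\|(E_0,B_0)\|_{H^N}+\|((1+\nu)f_0,E_0,B_0)\|_{\dot H^{-\varrho}} .
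\]

\begin{theorem}\label{T2}
There is $\delta_0>0$ such that the following holds for all $\eps\in(0,1]$ and $\delta\le\delta_0$.

{\rm(i)} If $Y_N(U_0)+\eps^{-1}\|W_0\|_{H^N}\le\delta$, then VMB has a unique global solution, and
\[
\sup_{t\ge0}\big(\|f\|_{H^{N-1}_{x,v}}+\|U\|_{H^N}\big)\lesssim\delta .
\]
If $F_0\ge0$, then $F\ge0$. The same is true for VPB, where $W=0$.

{\rm(ii)} Let $U$ be such a solution of VMB. Let $U^P$ solve VPB with constant field $\BB^P\in\{\BB,0\}$, and suppose that
\[
Y_{N+1}(U_0^P)\le\delta,\qquad\sum_{|\alpha|+|\beta|\le N-1}\|e^{q\jv^2}\partial^\alpha_\beta(f_0-f_0^P)\|+\|E_0-E_0^P\|\le\eps\delta .
\]
Then
\begin{equation}\label{rate}
\sup_{t\ge0}\big(\|f-f^P\|_{H^{N-1}_{x,v}}+\|E-E^P\|_{H^N}+\|B\|_{H^N}\big)\lesssim\eps^\varrho\delta .
\end{equation}
\end{theorem}

\begin{remark}\label{compare}\rm
We compare this with Theorem 2.2 of \cite{JLZ}, in the notation used there.

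(a) That theorem takes $-3<\gamma<-1$, $\frac12\le\varrho<\frac32$, and data expanded in powers of $\eps$ up to order $m$. Below order $m$, the electric coefficients are gradients and the magnetic ones are constants $B^P,B^i$. Such data satisfy our hypotheses with $N=N_m+1$, $\BB=\BB^P=B^P+\sum\eps^iB^i$, $\delta\sim\mathbb Y_{\rm Total,0}$, and $\min(\varrho,1)$ in place of $\varrho$. Here we count the Sobolev norms of the initial fields in the smallness assumption, and we subtract the whole constant field from the magnetic field. Both conventions are needed already at $t=0$. For $\varrho\ge1$, \eqref{rate} is the $O(\eps)$ estimate of \cite{JLZ}.

(b) As printed, that theorem is false in two respects, as Appendix C shows. First, its profile equations impose both $\partial_tE^P=-j^P$ and $\nabla\times E^P=0$. They have no solution unless $j^P$ is curl-free. We use Poisson's equation \eqref{poi}, which gives $\partial_tE^P=-j_L^P$. Second, for $\varrho<1$ the error is in general not $O(\eps)$. The exponent in \eqref{rate} is optimal.

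(c) The intermediate profiles of \cite{JLZ} are not needed here. Their global existence, with Poisson's equation, is a by-product of the proof (Remark \ref{profiles}).

(d) Theorem \ref{T2} also gives a convergence rate for hard spheres. Corollary 2.1 of \cite{JLZ} asserts such a rate without a low frequency hypothesis, which Appendix C rules out.
\end{remark}

\subsection{Main ideas}
We use the macro--micro decomposition of \cite{G04}. The simplification comes from four choices.

\emph{One linear inequality.} All unweighted estimates follow from a single inequality at fixed frequency (Lemma \ref{lin}), multiplied by different weights in $(t,k)$. It is an $\eps$-dependent form of the inequality of Duan and Strain \cite{DS}.

\emph{A larger projection.} We add the three functions $\chi_i$ to the range of $\PP$. The term $E\cdot\chi$, which needs separate lemmas in \cite{JLZ}, then drops out of the estimates for velocity derivatives in the hard sphere case, and out of their low frequency part in general.

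\emph{One family of weights.} We combine the decreasing Gaussian weight of \cite{DYZ,DLYZ} with a polynomial weight that decreases with the number of derivatives, as in \cite{G12}. Each velocity derivative costs a factor that depends on both $t$ and $v$. This replaces the two families of weights in \cite{DLYZ,JLZ}. It reduces the problem to a single time integral of the fields, displayed in \eqref{H}.

\emph{A time derivative and dispersion instead of an expansion.} The transverse field is damped only at the rate $\eps^2$. A bound on $\partial_tU$, as in \cite{G03,KM}, shows that it has size $\eps$. It also solves a Klein--Gordon equation with speed $1/\eps$, and a Strichartz estimate gains almost another $\eps^{1/2}$. Dispersion is used in a similar way for low Mach number limits in \cite{DG}.

We also use negative Sobolev norms as in \cite{GW}, and a decaying time weight at top order as in \cite{HK,DLYZ}.

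For fixed $\eps$, local existence, uniqueness, positivity and continuation follow from the usual iteration scheme; see \cite{G03,St} and \cite[Section 2.1]{DLYZ}. As in \cite{JLZ}, we therefore prove only the a priori estimates. Sections 3 and 4 treat Theorems \ref{T1} and \ref{T2}. Section 5 contains the collision estimates, the dispersive estimate and the example.

\section{The proof of Theorem \ref{T1}}

The first two subsections apply to every $\gamma$.

\subsection{Macro-structure at a fixed frequency}
In this subsection we drop the hats. Put $E'=E+\eps b\times\BB$ and
\[
d=d[U]=|f^\perp|_\nu^2+\kappa^2|\PP f|^2+|\rho|^2+\frac{|E'|^2}{\jx^2}+\frac{|\xi|^2|B|^2}{\jx^4}.
\]
In the Poisson case the last two terms are omitted. Since $\jk\le\jx$, in both cases
\begin{equation}\label{dlow}
\kappa^2|f|_\nu^2+|k|^2|E_L|^2+\frac{|\xi|^2}{\jx^4}|W|^2\lesssim d,\qquad\text{hence}\quad\eps^2\kappa^2|(E,B)|^2\lesssim\jk^2d .
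\end{equation}

\begin{lemma}\label{lin}
Fix $k\ne0$. Let $U$ solve the Fourier transform of \eqref{kin}, with an arbitrary source $S$ such that $\rho[S]=0$, and of \eqref{max} or \eqref{poi}. There is a quadratic form $\mathcal Q_k\sim|U|^2$ such that
\begin{equation}\label{L1}
\frac d{dt}\mathcal Q_k+cd\le2\RE\langle S,f\rangle+C|S|_-^2 .
\end{equation}
Consequently
\begin{equation}\label{L2}
\frac d{dt}\mathcal Q_k+cd\lesssim|S|_{1/\nu}^2+\min\big\{|\PP S|\,|\PP f|,\ \kappa^{-2}|\PP S|^2\big\}.
\end{equation}
\end{lemma}

\begin{proof}
The basic identity is $\frac d{dt}|U|^2+2\langle Lf,f\rangle=2\RE\langle S,f\rangle$. Let $r=|f^\perp|_\nu+|S|_-$. Let $\Theta$ and $\Xi$ be the moments of $\frac12(f_++f_-)$ against $(v\otimes v-\frac13|v|^2I)\sqrt\mu$ and $(|v|^2-5)v\sqrt\mu$. Then $\Theta$, $\Xi$ and $j$ are $O(|f^\perp|_\nu)$.

Note that $\eps\Omega\PP f-E\cdot\chi=-E'\cdot\chi$. Taking moments gives $\partial_t\rho+ik\cdot j=0$ and, up to errors $O(\jk r)$,
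\begin{equation}\label{mom}
\begin{gathered}
\partial_ta=-ik\cdot b,\qquad\partial_tb=-ik(a+2\vartheta),\qquad\partial_t\vartheta=-\tfrac i3k\cdot b,\qquad\partial_t\Xi=-10ik\vartheta,\\
\partial_t\Theta=-i\big(k\otimes b+b\otimes k-\tfrac23(k\cdot b)I\big),\qquad\partial_tj=2E'-ik\rho .
\end{gathered}
\end{equation}
Define
\begin{gather*}
I_1=\frac{\RE\big(\Xi\cdot\overline{ik\vartheta}+\Theta:\overline{ik\otimes b}\big)}{\jk^2},\qquad
I_2=\frac{\RE\big(b\cdot\overline{ika}+j\cdot\overline{ik\rho}\big)}{\jk^2},\\
I_3=-\frac{\RE(j\cdot\overline{E'})}{\jx^2},\qquad I_4=-\frac{\RE(E\cdot\overline{i\xi\times B})}{\jx^4}.
\end{gather*}
Each is $O(|U|^2)$. We differentiate them using \eqref{mom} and $E\cdot\overline{ik\rho}=-|\rho|^2$. For $I_3$ and $I_4$ we also use $\partial_tE=i\xi\times B-j$ and $\partial_tB=-i\xi\times E$. Up to errors $O(r\sqrt d)$, we find
\begin{align*}
\dot I_1+\kappa^2|(b,\vartheta)|^2&\le0,&
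\dot I_2+\tfrac12(\kappa^2|a|^2+|\rho|^2)&\le C\kappa^2|(b,\vartheta)|^2,\\
\dot I_3+\jx^{-2}|E'|^2&\le C|\rho|^2,&
\dot I_4+|\xi|^2\jx^{-4}|B|^2&\le C\jx^{-2}|E'|^2+C\kappa^2|b|^2 .
\end{align*}
Take $I=I_1+\eta I_2+\eta^2I_3+\eta^3I_4$ with $\eta$ small, omitting $I_3$ and $I_4$ in the Poisson case. Then $\dot I+cd\lesssim r^2$. Hence $\mathcal Q_k=|U|^2+\eta'I$ satisfies \eqref{L1} for small $\eta'$. Splitting $f=\PP f+f^\perp$ and using Young's inequality gives \eqref{L2}.
\end{proof}

\subsection{A projection adapted to the electric field}
Let $\Pi g=\PP g+\frac12j[g]\cdot\chi$. This is the orthogonal projection onto $\ker L\oplus\mathrm{span}\{\chi_i\}$. The skew operator $\Omega$ preserves this space, so
\[
\Pi\chi=\chi,\qquad\Pi\Omega=\Omega\Pi .
\]
Hence $[\Pi,\cL]=[\Pi,v\cdot\nabla+L]$. By Lemma \ref{coll}(a), for every $\beta$ and every weight $w$ as in that lemma,
\begin{equation}\label{comm}
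|w\partial_\beta[\Pi,\cL]g|_{1/\nu}\lesssim|\nabla g|_\nu+|g^\perp|_\nu .
\end{equation}
The operator $(v\times B)\cdot\nabla_v$ generates rotations. For every radial weight $w$ we therefore have
\begin{equation}\label{rot}
\big\langle w^2\nabla_v^l\big((v\times B)\cdot\nabla_vg\big),\nabla_v^lg\big\rangle=0,
\end{equation}
and the same holds with $\BB$ in place of $B$.

\subsection{The Lyapunov-type inequality for $\cE$}
Let $\gamma=1$ and $\cE\le1$. Put $\cD_x=\int\jk^6d\,dk$, and let $\cD'$ be the sum of $\cD_x$ and the first sum in $\cD$. By \eqref{dlow}, $\cD\lesssim\cD'$. We claim that
\begin{equation}\label{hs}
\|S\|_{1/\nu}+\|\kappa^{-1}\PP\hat S\|+\sum_{|\alpha|+|\beta|\le3}\|\partial^\alpha_\beta S+\cT\partial^\alpha_\beta f\|_{1/\nu}\lesssim\sqrt{\cE\cD'} .
\end{equation}

In each collision term, one factor carries at most one derivative. We use \eqref{hsc} and bound that factor by $\|g\|_{L^\infty_x}\lesssim\|\nabla g\|_{H^1}$.

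In the force terms, $\jv\nu^{-1/2}\sim\nu^{1/2}$, and $f$ carries at most three derivatives. If $\PP f$ occurs without an $x$-derivative, we put it in $L^\infty_x$. Otherwise we use $L^\infty\times L^2$, $L^3\times L^6$ or $L^2\times L^\infty$, according as the field carries at most one, two or three derivatives.

Finally, $\|\kappa^{-1}\PP\hat S\|\lesssim\|\PP S\|_{L^{6/5}\cap L^2}\lesssim\|(\rho,j)\|\,\|(E,B)\|_{H^2}$. This proves \eqref{hs}.

Apply \eqref{L2} to $U$ and \eqref{L1} to $\partial^\alpha U$, $1\le|\alpha|\le3$, and integrate in $k$. Since $(\cT\partial^\alpha f,\partial^\alpha f)=0$, we obtain a functional $\cE_x\sim\|U\|_{H^3}^2$ with
\begin{equation}\label{hs1}
\frac d{dt}\cE_x+c\cD_x\lesssim\sqrt\cE\,\cD' .
\end{equation}
The function $g=f-\Pi f$ solves an equation with no linear field term:
\[
\partial_tg+\cL g=S-\Pi S+[\Pi,\cL]f .
\]
For $l\ge1$ and $|\alpha|+l\le3$, estimates \eqref{comm}, \eqref{rot}, \eqref{hs} and Lemma \ref{coll}(b) give
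\[
\frac d{dt}\|\nabla_v^l\partial^\alpha g\|^2+c\|\nabla_v^l\partial^\alpha g\|_\nu^2\lesssim\sum_{l'<l,\ |\alpha'|+l'\le3}\|\nabla_v^{l'}\partial^{\alpha'}g\|_\nu^2+\cD_x+\sqrt\cE\,\cD' .
\]
Multiply by $\eta^l$, with $\eta$ small, and add to \eqref{hs1}. Since $f^\perp=g+\frac12j\cdot\chi$, we get $\frac d{dt}\tilde\cE+c\cD'\lesssim\sqrt\cE\,\cD'$ with $\tilde\cE\sim\cE$. Theorem \ref{T1} follows by continuity. \qed

\section{The proof of Theorem \ref{T2}}

Let $U$ solve VMB or VPB on $[0,T]$. The proof of part (i) is the same for both systems. Time integrals and suprema are taken over $[0,T]$.

\subsection{Weighted estimates for the force and the transport term}
Set $\tau=\jt^{-0.205}$, so that $\int_0^\infty\tau^5dt=40$, and
\[
\psi^2=\tau^{-8}\|E\|_\infty^2+\tau^{-12}\|\nabla E\|_\infty^2+\tau^{-14}\eps^2\|\nabla B\|_\infty^2 .
\]
We assume, for a small $\delta_1$, that
\begin{equation}\label{H}
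\sup_t\|(E,B)\|_{H^N}\le\delta_1,\qquad\int\tau^5\psi^2\,dt\le\delta_1^2 .
\end{equation}
Implicit constants do not depend on $\delta_1$. Given $p_0\in(0,q/2]$, define
\[
y=1+\frac{\psi^2}{\delta_1^2},\qquad\lambda=\frac{p_0}{82}\,y\tau^5,\qquad p(t)=p_0-\int_0^t\lambda\,dt'\in[p_0/2,p_0].
\]
We take $p_0=q/2$ except in Section \ref{err}. A derivative of total order $n$ that contains $l$ velocity derivatives receives the weight
\[
w_{n,l}=\jv^{(3N+10)(N+1-n)}\,\theta^l\,e^{p(t)\jv^2},\qquad\theta=(\jv^{-6}+\tau^6)^{1/2}.
\]
Each $w_{n,l}^2$, $l\le n\le N$, is a nonnegative combination of squares of the weights in Lemma \ref{coll}. That lemma therefore applies to $w_{n,l}$. Moreover
\begin{equation}\label{room}
w_{n',l'}\gtrsim\jv^{10}w_{n,l}\qquad\text{if }l'\le n'<n\le N+1 .
\end{equation}
Define
\[
\tn g_n^2=\sum_{|\alpha|+l\le n}\|w_{|\alpha|+l,l}\nabla_v^l\partial^\alpha g\|^2,\qquad\Pi_0=\mathbf 1_{|D|\le1}\Pi,\qquad g^\flat=g-\Pi_0g .
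\]

\begin{lemma}\label{wl}
Assume \eqref{H}, and let $\partial_th+\cL h-\tilde E\cdot\chi=\cF(U)h+G$ for some vector field $\tilde E(t,x)$. For $n=N-1$ and $n=N$, after replacing $\tn\cdot_n$ by an equivalent norm,
\[
\frac d{dt}\tn{h^\flat}_n^2+c\tn{h^\flat}_{n,\nu}^2\lesssim\|h^\perp\|^2_{H^n,\nu}+\|\nabla\PP h\|^2_{H^{n-1}}+\|\mathbf 1_{|D|>1}\tilde E\|_{H^n}^2+\tn{G^\flat}_{n,1/\nu}^2 .
\]
\end{lemma}

\begin{proof}
The function $g=h^\flat$ solves $\partial_tg+\cL g=\cF(U)g+G'$, where
\[
G'=G^\flat+\mathbf 1_{|D|>1}\tilde E\cdot\chi+[\Pi_0,\cL]h+\cF(U)\Pi_0h-\Pi_0\cF(U)h .
\]
The last three terms are $O(\|\nabla h\|_\nu+\|h^\perp\|_\nu)$ in $\tn\cdot_{n,1/\nu}$. This follows from \eqref{comm}, Bernstein's inequality for $\Pi_0h$, and an $L^3\times L^6$ bound for the last term. So $\tn{G'}^2_{n,1/\nu}$ and $\|g\|^2_{H^n,\nu}$ are both bounded by the right side in the lemma.

Apply $\nabla_v^l\partial^\alpha$ to the equation and pair with $w^2\nabla_v^l\partial^\alpha g$, where $w=w_{|\alpha|+l,l}$. Since $\partial_tw\le-\lambda\jv^2w$, Lemma \ref{coll}(b) gives the dissipation
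\[
\mathcal Z_{\alpha,l}=\|\sqrt\sigma\,w\nabla_v^l\partial^\alpha g\|^2,\qquad\sigma=\nu+\lambda\jv^2,
\]
up to $C\|\partial^\alpha g\|_\nu^2$ and terms $C\mathcal Z_{\alpha,l'}$ with $l'<l$. By the weighted arithmetic--geometric mean inequality,
\[
\sigma\gtrsim\jv^{-3}+y\tau^5\jv^2\gtrsim\sqrt y\,(\tau^3+\tau^4\jv).
\]
Since $\theta\ge\tau^3$ and $\psi\le\delta_1\sqrt y$, it follows that
\begin{equation}\label{key}
\theta\lesssim\sigma,\qquad|E|\jv+\theta^{-1}\big(|\nabla E|+\eps\jv|\nabla B|\big)\lesssim\delta_1\sigma .
\end{equation}
The remaining terms are of four kinds.
\begin{itemize}
\item The commutator with $v\cdot\nabla$ turns a $v$-derivative into an $x$-derivative, and the ratio of the weights is $\theta$. By \eqref{key} it is bounded by $C(\mathcal Z_{\alpha,l}\mathcal Z_{\alpha',l-1})^{1/2}$ with $|\alpha'|=|\alpha|+1$.
\item Terms with an undifferentiated $\BB$ or $B$ vanish by \eqref{rot}. Terms of top order with an undifferentiated $E$ cost a factor $|E|\jv$, after integration by parts in $v$.
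\item Terms of top order with one $x$-derivative on the force turn an $x$-derivative of $g$ into a $v$-derivative. They cost $\theta^{-1}(|\nabla E|+\eps\jv|\nabla B|)$.
\item In all other terms, $g$ carries fewer than $|\alpha|+l$ derivatives. We put the field in $L^\infty_x$ if it carries at most $N-2$ derivatives, and $g$ in $L^\infty_x$ otherwise. In the latter case $g$ still has lower order after Sobolev's inequality. The factor $\jv/\nu$ is then absorbed by \eqref{room}.
\end{itemize}
By \eqref{key} and \eqref{H}, the last three kinds are bounded by $C\delta_1\sum\mathcal Z_{\alpha',l'}$. Now sum with coefficients $\eta^l$, choosing first $\eta$ and then $\delta_1$ small.
\end{proof}

Define $\tn g_*$ like $\tn g_{N-1}$, but keep only the terms with $\alpha\ne0$ and multiply the weights by $\jv^{-2}$. Then
\begin{equation}\label{star}
\begin{gathered}
\tn g_*\lesssim\min\big\{\tn{g^\flat}_{N-1}+\|g\|,\ \tn{g^\flat}_{N-1,\nu}+\|\nabla g\|_\nu\big\},\\
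\tn g_{n,\nu}\lesssim\tn{g^\flat}_{n,\nu}+\|g\| .
\end{gathered}
\end{equation}

\begin{lemma}\label{gl}
For $n\le N$, $\ \tn{\Gamma(g,h)}_{n,1/\nu}\lesssim\tn g_*\tn h_{n,\nu}+\tn g_{n,\nu}\tn h_*$.
\end{lemma}

\begin{proof}
Consider a derivative of order $n'\le n$, with weight $w$. A Leibniz term has factors $g_1,h_2$ of orders $n_1+n_2\le n'$. By Lemma \ref{coll}(a) and symmetry, it suffices to bound $J(wg_1,e^{p\jv^2}h_2)$ in $L^2_x$.

The norm $\sup_x|\cdot|_\star$ costs one or two $x$-derivatives, at most two $v$-derivatives, and a factor $\jv^2$. If $n_2\le N-5$, we apply it to the second factor. Otherwise $n_2\ge5$, so $n_1+4<n'$, and we apply it to the first factor. In both cases \eqref{room} bounds that factor by $\tn\cdot_*$, and the other one is bounded by $\tn\cdot_{n,\nu}$.
\end{proof}

\subsection{Lyapunov-type inequalities for $U$ and $\partial_tU$}
Lemma \ref{lin} also applies to $\partial_tU$, with source $\partial_tS$. Write $\dot d=d[\partial_tU]$. Maxwell's equations give
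\begin{equation}\label{Wt}
|\xi|\,|\hat W|\lesssim|\partial_t\hat W|+|\hat j| .
\end{equation}
Combining this with \eqref{dlow} for $U$ and for $\partial_tU$, we obtain
\begin{equation}\label{restore}
|\hat W|^2\lesssim d+\dot d\quad\text{for }|k|\ge\eps,\qquad\kappa^2|(\hat E,\hat B)|^2\lesssim d+\kappa^2\dot d\quad\text{for all }k .
\end{equation}
Thus the dissipations of $U$ and $\partial_tU$ together control the fields with no loss of $\eps$. Set
\begin{gather*}
\cE_N=\|U\|_{H^N}^2+\|\partial_tU\|_{H^{N-1}}^2,\qquad\cD_N=\int\big(\jk^{2N}d+\jk^{2N-2}\dot d\big)dk,\\
X^2=\cD_N+\tn{f^\flat}^2_{N-1,\nu},\qquad Z=\tn{f^\flat}_{N,\nu},\\
A=\|(E,\eps B)\|_{W^{1,\infty}}+\|\partial_t(E,\eps B)\|_\infty,\\
\cM^2=\delta^2+\sup_t\big(\cE_N+\tn{f^\flat}_{N-1}^2\big)+\int\big(X^2+(1+\eps^2t)^{-3/2}Z^2\big)dt .
\end{gather*}
The hypothesis on $W_0$ ensures that $\cE_N(0)\lesssim\delta^2$. Our a priori assumption, which contains \eqref{H}, is
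\begin{equation}\label{boot}
\cM\le\delta_1,\qquad\int\tau^5\psi^2dt\le\delta_1^2,\qquad A^2\le\delta_1^2(1+\eps^2t)^{-3/2}.
\end{equation}

\begin{proposition}\label{P1}
If \eqref{boot} holds with $\delta_1$ small, then $\cM\lesssim\delta$.
\end{proposition}

\begin{proof}
Let $[g]_n=\sum_{|\alpha|+|\beta|\le n}\|\jv^3\partial^\alpha_\beta g\|$, and let $\partial$ be $\partial_t$ or $\partial_{x_i}$. We have
\begin{equation}\label{list}
\begin{gathered}
\|\nabla(E,B)\|_{H^{N-2}}+[\nabla f]_{N-2}\lesssim\min(X,\cM),\qquad[\nabla f]_{N-1}\lesssim X+Z,\\
[\partial f]_{N-2}\lesssim\cM,\qquad[\partial f]_{N-1}\lesssim\cM+Z,\qquad\|\partial f\|_{H^{N-1},\nu}\lesssim X .
\end{gathered}
\end{equation}
The field bound is \eqref{restore}. For the $x$-derivatives of $f$, split $f=f^\flat+\Pi_0f$. For $[\partial_tf]_n$, use \eqref{kin}: each of its terms costs at most one derivative and a power of $\jv$. The last bound uses $\dot d$ and
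\begin{equation}\label{Pt}
|\PP\partial_t\hat f|\lesssim\jk\sqrt d+|\PP\hat S|,
\end{equation}
which follows from \eqref{kin} because $\PP\Omega f=O(|j|)$.

With $g=\partial f$ we have $\partial S=\cF(U)g+\cF(\partial U)f+\Gamma(f,g)+\Gamma(g,f)$. For $|\alpha|\le N-1$,
\begin{align}
\|\partial^\alpha(\cF(U)g)+\cT\partial^\alpha g\|_{1/\nu}&\lesssim\min(A,X)\,[g]_{N-1}+X[g]_{N-2},\label{B1}\\
\|\partial^\alpha(\cF(\partial U)f)\|_{1/\nu}&\lesssim A[\nabla f]_{N-1}+\cM[\nabla f]_{N-2},\label{B2}\\
\|\partial^\alpha(\Gamma(f,g)+\Gamma(g,f))\|_{1/\nu}&\lesssim[\nabla f]_{N-2}\big(\|g\|_{H^{N-1},\nu}+[g]_{N-2}\big).\label{B3}
\end{align}
To check these, let $\alpha_1$ be the part of $\alpha$ that falls on $U$, $\partial U$ and $f$, respectively.
\begin{itemize}
\item In \eqref{B1}, the terms with $|\alpha_1|\le1$ give the first summand. In the others, put the field in $L^\infty_x$ if $|\alpha_1|\le N-3$, and $g$ in $L^\infty_x$ otherwise. This estimate holds for any function $g$.
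\item In \eqref{B2}, put $f$ in $L^\infty_x$ if $\alpha_1=\alpha$ or $|\alpha_1|\ge N-2$, and the field in $L^\infty_x$ otherwise. Only $\alpha_1=0\ne\alpha$ needs the first summand.
\item In \eqref{B3}, apply $\sup_x|\cdot|_\star$ to $f$ if $|\alpha_1|\le N-5$. Otherwise apply it to $g$, which then carries at most $3+4\le N-2$ derivatives.
\end{itemize}
By \eqref{list}, all three right sides are $O(\cM X+AZ)$. Also, \eqref{quad} gives $\|S\|_{1/\nu}+\|\kappa^{-1}\PP\hat S\|\lesssim\cM X$.

Apply \eqref{L2} to $U$ and \eqref{L1} to $\partial^\alpha\partial U$, and use the skew-symmetry of $\cT$. By \eqref{boot},
\[
\sup_t\cE_N+\int\cD_N\,dt\lesssim\delta^2+\int\big[(\cM X+AZ)X+(\cM X+AZ)^2\big]dt\lesssim\delta^2+\delta_1\cM^2 .
\]

Next apply Lemma \ref{wl} with $h=f$, $\tilde E=E$ and $G=\Gamma(f,f)$. Lemma \ref{gl} and \eqref{star} give $\tn G_{n,1/\nu}\lesssim\cM(\tn{f^\flat}_{n,\nu}+X)$. By \eqref{restore} and \eqref{Wt},
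\[
\|\mathbf 1_{|D|>1}E\|^2_{H^{N-1}}\lesssim\cD_N,\qquad\|\mathbf 1_{|D|>1}E\|_{H^N}^2\lesssim\cD_N+\eps^2\cE_N .
\]
Integrate the inequality for $n=N-1$ as it stands. Integrate the one for $n=N$ against $(1+\eps^2t)^{-3/2}$, whose integral is at most $2\eps^{-2}$. The result is $\cM^2\lesssim\delta^2+\delta_1\cM^2$.
\end{proof}

\subsection{Temporal decay rates}
For any norm $|\cdot|_\bullet$ in $v$, write $\|g\|_{s,n,\bullet}=\|\kappa^s\jk^n|\hat g|_\bullet\|_{L^2_k}$. We omit the last subscript for the $L^2_v$ norm. Let
\[
|g|_{(l)}=|e^{q\jv^2/5}g|_{H^l_v},\qquad\tilde X^2=X^2+\int|k|^{-1}d\,dk .
\]
Splitting $f=f^\flat+\Pi_0f$ and using \eqref{restore}, we get
\begin{equation}\label{half}
\|f\|_{1/2,n,(l)}+\|(E,B)\|_{1/2,N-1}\lesssim\min(\tilde X,\delta)\qquad(n+l\le N-1).
\end{equation}

\begin{lemma}\label{dec}
Assume \eqref{boot}. For $s=\frac12$ and $s=\varrho$,
\begin{equation}\label{neg}
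\sup_t\|U\|_{\dot H^{-s}}^2+\iint|k|^{-2s}\big(d+|\hat S|^2_{1/\nu}\big)dk\,dt\lesssim\delta^2 .
\end{equation}
In particular $\int\tilde X^2dt\lesssim\delta^2$. With $\mathfrak m=\jt\kappa\,(1+\eps^2\kappa^2\jt)^{0.85}\jk^8$,
\begin{equation}\label{master}
\sup_t\int\mathfrak m|\hat U|^2dk+\iint\mathfrak m\big(d+|\hat S|_{1/\nu}^2\big)dk\,dt\lesssim\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Since $L^r\subset\dot H^{-s}$ for $\frac1r=\frac12+\frac s3$, \eqref{quad} gives
\[
\|S\|_{\dot H^{-s},1/\nu}\lesssim\delta\,\big\||f|_\sharp\big\|_{L^{3/s}},\qquad\|\PP S\|_{\dot H^{-s}}\lesssim X\|(E,B)\|_{L^{3/s}} .
\]
For $s=\frac12$, both $L^6$ norms are $O(X)$. Multiplying \eqref{L2} by $|k|^{-1}$ and using the first entry of the minimum proves \eqref{neg} for $s=\frac12$. By \eqref{half}, all $L^{3/s}$ norms with $\frac12\le s\le1$ are $O(\tilde X)$. The same argument now gives $s=\varrho$.

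\emph{Step 2.} Let $m=\kappa^s\jk^n$ with $0\le s<\frac32<n$. Then $m(k)\lesssim m(k')+m(k-k')$ and $1/m\in L^2$. Young's inequality and \eqref{quad} give
\begin{equation}\label{alg}
\|S\|_{s,n,1/\nu}^2\lesssim\|U\|^2_{s,n,\nu}\|f\|^2_{s,n,\sharp}\lesssim\Big(\|U\|_{s,n}^2+\int m^2d\,dk\Big)\|f\|_{s,n,\sharp}^2 .
\end{equation}
Now let $(s,n)$ be $(\frac12,5)$ or $(1.35,4)$. The last factor in \eqref{alg} is $O(\min(\tilde X,\delta)^2)$ by \eqref{half}. Since $\jk^n\lesssim\langle k'\rangle^n+m(k-k')$, we also have $\|\PP S\|_{H^n}\lesssim X\|U\|_{s,n}$. For $s=\frac12$, Step 1 gives in addition $\|\PP S\|_{\dot H^{-1/2}}\lesssim X\|U\|_{s,n}$. In both cases, therefore, $\|\PP S\|_{s-1,n}\lesssim X\|U\|_{s,n}$.

Multiply \eqref{L2} by $\varphi(t)m^2$, with $\varphi$ increasing and $\varphi(0)\le1$. Gronwall's inequality yields
\begin{equation}\label{gron}
\sup_t\varphi\|U\|_{s,n}^2+\iint\varphi m^2\big(d+|\hat S|^2_{1/\nu}\big)dk\,dt\lesssim\delta^2+\int\varphi'\|U\|_{s,n}^2dt .
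\end{equation}

\emph{Step 3.} Take $\varphi=\jt$ and $(s,n)=(\frac12,5)$. By \eqref{half}, the right side of \eqref{gron} is $O(\delta^2)$. In particular $\iint\jt\kappa\jk^{10}d\lesssim\delta^2$.

Next take $\varphi=\jt(\eps^2\jt)^{0.85}$ and $(s,n)=(1.35,4)$. Then $\varphi'm^2\sim\kappa\jk^8(\eps^2\kappa^2\jt)^{0.85}$. Young's inequality gives
\[
(\eps^2\kappa^2\jt)^{0.85}\le\min\big\{1+\eps^2\kappa^2\jt,\ \jv^{17}+\kappa^2\jt\jv^{-3}\big\}.
\]
Use the first bound for the fields and the second for $f$. By \eqref{dlow},
\[
\varphi'm^2|\hat U|^2\lesssim\kappa\jk^8\big(|\hat f|_{(0)}^2+|(\hat E,\hat B)|^2\big)+\jt\kappa\jk^{10}d ,
\]
and this has integral $O(\delta^2)$. The sum of the two instances of \eqref{gron} gives \eqref{master}.
\end{proof}

\subsection{Decay of the electromagnetic field}

\begin{proposition}\label{P2}
If \eqref{boot} holds with $\delta_1$ small, then
\[
\int\tau^5\psi^2dt+\sup_t(1+\eps^2t)^{3/2}A^2\lesssim\delta^2 .
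\]
\end{proposition}

\begin{proof}
We have $A^2\lesssim\cE_N\lesssim\delta^2$. The field equations and \eqref{master} also give
\[
A^2\lesssim\eps^{-2}\|U\|^2_{1.35,4}\lesssim\delta^2(\eps^2\jt)^{-1.85}.
\]
This proves the bound on $A$. The powers of $\jt$ in $\tau^5\psi^2$ are $0.615$, $1.435$ and $1.845$. Moreover
\[
\|E\|_\infty^2\lesssim\|E\|_{L^3}\|\nabla E\|_\infty\lesssim\tilde X\|\nabla E\|_\infty .
\]
So, with $\varphi=\jt^{1.44}+\eps^2\jt^{1.85}$, it suffices to prove
\begin{equation}\label{goal}
\int\varphi\|\nabla W\|_\infty^2dt\lesssim\delta^2,\qquad\int\jt^{1.44}\|\nabla E_L\|_\infty^2dt\lesssim\delta^2 .
\end{equation}

\emph{Step 1: the transverse field.} This step is empty for VPB. Let $\Lambda=(2+|\xi|^2)^{1/2}$. By \eqref{max} and the last equation in \eqref{mom},
\begin{equation}\label{KG}
\partial_t^2\hat E_T+\Lambda^2\hat E_T=2\hat E_T-\partial_t\hat j_T=O\big(\eps|\hat b|+\jk(|\hat f^\perp|_\nu+|\hat S|_-)\big).
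\end{equation}
For $|k|\ge\eps$, put $z_\pm=\hat E_T\pm i\Lambda^{-1}\partial_t\hat E_T$, and put $z_\pm=0$ otherwise. Where $|k|\geq\eps$ we have $\Lambda\sim|\xi|$ and $\eps|\hat b|\lesssim\jk\sqrt d$. Thus $(\partial_t\pm i\Lambda)z_\pm=\Phi_\pm$, where
\[
\eps|z_\pm|\lesssim|k|\sqrt d,\qquad\eps^{-1}|\Phi_\pm|\lesssim\kappa^{-1}\big(\sqrt d+|\hat S|_{1/\nu}\big).
\]
Since $i\xi\times\hat B=\partial_t\hat E_T+\hat j_T$, we can write
\[
\hat W=M_+z_++M_-z_-+\hat W',\qquad|k|\,|\hat W'|\lesssim\eps\sqrt d,
\]
with bounded matrices $M_\pm(k)$. For $|k|<\eps$ the last bound is \eqref{dlow}. By Cauchy--Schwarz,
\[
\varphi\|\nabla W'\|_\infty^2\lesssim\eps^2\varphi\int\kappa^{2.7}\jk^4d\,dk\lesssim\int\mathfrak m\,d\,dk ,
\]
so $W'$ satisfies \eqref{goal}.

Let $z$ and $\Phi$ be the inverse Fourier transforms of $M_\pm z_\pm$ and $M_\pm\Phi_\pm$, for one sign. Then
\[
\eps^2\|z\|^2_{1.95,3}+\eps^{-2}\|\Phi\|^2_{1.95,3}\lesssim\mathcal G:=\int_{|k|\ge\eps}\kappa^{1.9}\jk^8\big(d+|\hat S|^2_{1/\nu}\big)dk .
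\]
For $|k|\ge\eps$ we have $\eps\lesssim\kappa$, and so
\[
\eps^{0.9}\jt^{1.44}\kappa^{1.9}\le\jt\kappa(\eps^2\kappa^2\jt)^{0.44},\qquad\eps^{2.9}\jt^{1.85}\kappa^{1.9}\lesssim\jt\kappa(\eps^2\kappa^2\jt)^{0.85}.
\]
Hence \eqref{master} gives $\int(\jt+\eps^{0.9}\varphi)\mathcal G\,dt\lesssim\delta^2$. The hypothesis on $W_0$ gives $\|z(0)\|_{1.95,3}\lesssim\eps\delta$.

For $t\le2\eps^{-2}$ we have $\varphi\lesssim\eps^{-2.88}$. Duhamel's formula and Lemma \ref{disp} give
\[
\int_{t\le2\eps^{-2}}\varphi\|\nabla z\|_\infty^2dt\lesssim\eps^{-2.88+0.9}\Big(\eps\delta+\eps\int_{t\le2\eps^{-2}}\sqrt{\mathcal G}\,dt\Big)^2\lesssim\eps^{0.02}\log(2/\eps)\,\delta^2\lesssim\delta^2 .
\]
For $t\ge2\eps^{-2}$, average Duhamel's formula over the starting times in $[t-\eps^{-2},t]$. By Cauchy--Schwarz,
\[
\|\nabla z(t)\|_\infty^2\lesssim\int_{t-\eps^{-2}}^t\Big(\eps^2\|\nabla e^{\mp i(t-t')\Lambda}z(t')\|_\infty^2+\eps^{-2}\|\nabla e^{\mp i(t-t')\Lambda}\Phi(t')\|^2_\infty\Big)dt' .
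\]
Here $\varphi(t)\sim\varphi(t')$. Integrating first in $t$ and using Lemma \ref{disp}, we get
\[
\int_{t\ge2\eps^{-2}}\varphi\|\nabla z\|_\infty^2dt\lesssim\eps^{0.9}\int\varphi\,\mathcal G\,dt\lesssim\delta^2 .
\]

\emph{Step 2: the longitudinal field.} Fix $k$. Let $\mathsf R$ be the orthogonal projection onto the functions of $v$ that are odd under exchange of the two species and even under the half-turn about the axis $k$. It commutes with $L$, $\nu$ and $v\cdot k$, and
\[
\mathsf R(\hat E\cdot\chi)=\hat E_L\cdot\chi,\qquad j[\mathsf R\hat f]=\hat j_L,\qquad\PP\mathsf Rg=\tfrac12\rho[g]\sqrt\mu q_1 .
\]
So $(\mathsf R\hat f,\hat E_L,0)$ solves the Maxwell system of Lemma \ref{lin} with the parameters $\eps$ and $\BB$ replaced by $1$ and $0$. Its source is $\mathsf R(\hat S-\eps\Omega\hat f)$, which $\PP$ annihilates. Its dissipation controls $\jk^2|\hat E_L|^2$.

Let $m=\kappa^{2.35}\jk^2$. Cauchy--Schwarz gives $\|\nabla E_L\|_\infty\lesssim\|m\jk\hat E_L\|$. Multiplying \eqref{L2} by $\jt^{1.44}m^2$, we bound the second integral in \eqref{goal} by
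\begin{equation}\label{long}
\delta^2+\iint m^2\Big(\jt^{0.44}\big(|\hat E_L|^2+|\hat f|^2\big)+\jt^{1.44}\big(|\hat S|^2_{1/\nu}+\eps^2|\Omega\hat f|^2_{1/\nu}\big)\Big)dk\,dt .
\end{equation}
The $E_L$ term is $O(\delta^2)$ by \eqref{master}, since $|k||\hat E_L|=|\hat\rho|$. For the others we use the weighted Sobolev interpolation inequalities
\[
|g|_\sharp^2\lesssim|\jv^{-3/2}g|\,|g|_{(4)},\qquad|\Omega g|_{1/\nu}\lesssim|\jv^{-3/2}g|^{4/5}|g|_{(5)}^{1/5}.
\]
Note that $|\jv^{-3/2}\hat f|^2\lesssim\min(|\hat f|^2,\kappa^{-2}d)$. The first inequality gives
\[
\jt^{1/2}\|f\|_{1,2,\sharp}^2\lesssim\int\jk^4\Big(\jt\kappa^3|\jv^{-3/2}\hat f|^2+\kappa|\hat f|^2_{(4)}\Big)dk .
\]
By \eqref{master} and \eqref{half}, this is $O(\delta^2)$ in both $L^1_t$ and $L^\infty_t$. That bounds the $\hat f$ term of \eqref{long}. With \eqref{alg} and \eqref{master} it also gives $\int\jt^{3/2}\|S\|^2_{1,2,1/\nu}dt\lesssim\delta^2$, which bounds the $\hat S$ term. Finally, the second inequality gives
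\[
\eps^2\jt^{1.44}\kappa^{4.7}|\Omega\hat f|_{1/\nu}^2\lesssim\eps^{2.5}\jt^{1.8}\kappa^{3.6}d+\kappa|\hat f|^2_{(5)} .
\]
The last term of \eqref{long} is therefore $O(\delta^2)$, again by \eqref{master} and \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)}]
Fix $\delta_1$ so that Propositions \ref{P1} and \ref{P2} hold, and take $\delta_0\ll\delta_1$. Then \eqref{boot} holds for small $T$, and the two propositions improve each inequality in it. By continuity, the solution is global and all the estimates above hold with $T=\infty$.
\end{proof}

\subsection{The error estimate}\label{err}
We now prove Theorem \ref{T2}(ii). Put $\delta_\eps=\eps^\varrho\delta$ and $n=N-1$. A superscript $P$ marks the quantities attached to $U^P$, for which part (i) is used with $N+1$ derivatives.

\emph{Step 1: the size of $W$.} By \eqref{neg},
\begin{equation}\label{low}
\sup_t\int_{|k|<\eps}\big(|\hat U|^2+|\hat U^P|^2\big)dk+\iint_{|k|<\eps}(d+d^P)\,dk\,dt\lesssim\delta_\eps^2 .
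\end{equation}
We claim that also
\begin{equation}\label{high}
\sup_t\int_{|k|\ge\eps}\frac{\jk^{2N}}{|\xi|^2}\big(|\hat U|^2+|\partial_t\hat U|^2\big)dk+\iint_{|k|\ge\eps}\frac{\jk^{2N}}{|\xi|^2}(d+\dot d+d^P)\,dk\,dt\lesssim\delta_\eps^2 .
\end{equation}
For $|k|\ge1$ this follows from Proposition \ref{P1}. For $\eps\le|k|\le1$ we have $|\xi|^{-2}\le\eps^{2\varrho}|k|^{-2\varrho}$, so \eqref{neg} handles $U$, $d$ and $d^P$. In this range, \eqref{L2} and \eqref{Pt} give
\[
\frac d{dt}\mathcal Q_k[\partial_tU]+c\dot d\lesssim|\partial_t\hat S|^2_{1/\nu}+d+|\hat S|_{1/\nu}^2 .
\]
As in Step 1 of Lemma \ref{dec}, with the time derivative placed in $L^2_x$, we have $\|\partial_tS\|_{\dot H^{-\varrho},1/\nu}\lesssim\delta\tilde X$. At $t=0$ the equations give
\[
|\xi|^{-1}|\partial_t\hat U|\lesssim|\hat W_0|+\eps|\hat f_0|_\sharp+|\xi|^{-1}\big(|\hat U_0|+|\nu\hat f_0|+|\hat S(0)|\big),
\]
which is $O(\delta_\eps)$ in $L^2(\eps\le|k|\le1)$. This proves \eqref{high}.

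Define a truncated vector potential by $\hat{\mathbf a}=\mathbf 1_{|k|\ge\eps}\,i\xi\times\hat B/|\xi|^2$. Then $\nabla\cdot\mathbf a=0$ and $\partial_t\mathbf a=-\mathbf 1_{|D|\ge\eps}E_T$. By \eqref{Wt}, \eqref{restore}, \eqref{low} and \eqref{high},
\begin{equation}\label{Wa}
\sup_t\|(W,\mathbf a)\|_{H^N}^2+\int\|\mathbf a\|_{H^N}^2dt\lesssim\delta_\eps^2 .
\end{equation}

\emph{Step 2: the error equation.} Put $g=f-f^P$, $h=g+\mathbf a\cdot\chi$ and $\tilde E=E_L-E^P$. Adding $\mathbf a\cdot\chi$ is the linearized passage to the canonical momentum. We have $\nabla\times\tilde E=0$, $\nabla\cdot\tilde E=\rho[h]$ and
\begin{equation}\label{heq}
\partial_th+\cL h-\tilde E\cdot\chi=\cF(U)h+G+R,
\end{equation}
where
\begin{align*}
G&=\cF(U-U^P)f^P-\cF(U)(\mathbf a\cdot\chi)+\Gamma(f,g)+\Gamma(g,f^P),\\
R&=\cL(\mathbf a\cdot\chi)+\eps(\Omega^P-\Omega)f^P+\mathbf 1_{|D|<\eps}E_T\cdot\chi .
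\end{align*}
Note that $\cF(U)h+G=S-S^P$ and $\rho[R]=0$.

From now on the weights are built from $U$ with $p_0=q/8$. Their Gaussian exponent is strictly smaller than those already controlled for $f$ and $f^P$. The following three quantities are $O(\delta_\eps)$ in $L^2_t$:
\begin{equation}\label{Rb}
\tn{R^\flat}_{n,1/\nu},\qquad\|\nabla R\|_{H^{n-1},1/\nu},\qquad\big\||\hat R|_{1/\nu}+\kappa^{-1}|\PP\hat R|\big\|_{L^2(|k|\ge\eps)} .
\end{equation}
Indeed, the first two are $O(\|\mathbf a\|_{H^N}+\eps X+\eps X^P)$. Here the operation $\flat$ annihilates the last term of $R$ and commutes with $\Omega$, and $|k||\hat E_T|\lesssim\eps\sqrt d$ for $|k|<\eps$. For the third, $\nabla\cdot\mathbf a=0$ gives, when $|k|\ge\eps$,
\[
|\PP\hat R|\lesssim\eps\big(|\hat{\mathbf a}|+|\hat j^P|\big),\qquad|\hat R|_{1/\nu}\lesssim\jk|\hat{\mathbf a}|+\eps|\widehat{f^{P\flat}}|_\sharp+\eps\kappa^{-1}\sqrt{d^P}.
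\]
Since $\eps/\kappa=\jk/|\xi|\lesssim1$, we conclude by \eqref{high} and \eqref{Wa}.

\emph{Step 3: closing the estimate.} Let $d_h$ be the Poisson dissipation of $(h,\tilde E)$, and set
\begin{gather*}
\mathcal H=\|(h,\tilde E)\|_{H^n}^2+\tn{h^\flat}_n^2,\qquad\mathcal K=\int\jk^{2n}d_h\,dk+\tn{h^\flat}^2_{n,\nu},\\
\mathcal R=(X+X^P)\big(\sqrt{\mathcal H}+\delta_\eps\big)+\delta\big(\sqrt{\mathcal K}+\|\mathbf a\|_{H^N}\big).
\end{gather*}
The hypotheses and \eqref{Wa} give $\mathcal H(0)\lesssim\delta_\eps^2$. The fields of $U-U^P$ are $O(\sqrt{\mathcal H}+\delta_\eps)$ in $H^n$. For $|\alpha|\le n$ we have
\[
\tn G_{n,1/\nu}+\|\cF(U)h\|_{1/\nu}+\|\partial^\alpha(\cF(U)h)+\cT\partial^\alpha h\|_{1/\nu}+\|\kappa^{-1}\PP(\hat S-\hat S^P)\|\lesssim\mathcal R .
\]
For the first term of $G$, split $f^P=f^{P\flat}+\Pi_0f^P$. Use the product rule for the first part and put the second in $W^{n,\infty}_x$. The second term of $G$ is $O(\delta\|\mathbf a\|_{H^n})$. For its collision terms use Lemma \ref{gl} and \eqref{star}. The terms containing $\cF(U)h$ are $O(X[h]_n)$ by \eqref{B1}. The last term is bounded in $L^{6/5}\cap L^2$ by the bilinear form of \eqref{quad}.

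We now combine four estimates for $(h,\tilde E)$:
\begin{itemize}
\item \eqref{low} for $|k|<\eps$, where $h=g$;
\item \eqref{L2} for $|k|\ge\eps$;
\item \eqref{L1} for the $x$-derivatives of orders $1$ to $n$, with the skew-symmetry of $\cT$;
\item Lemma \ref{wl} applied to \eqref{heq}, where $\|\mathbf 1_{|D|>1}\tilde E\|_{H^n}\lesssim\|\rho[h]\|_{H^n}$.
\end{itemize}
With \eqref{Rb}, they give
\[
\sup_t\mathcal H+\int\mathcal K\,dt\lesssim\delta_\eps^2+\int\mathcal R^2dt\lesssim\delta_\eps^2+\delta^2\Big(\sup_t\mathcal H+\int\mathcal K\,dt\Big).
\]
Hence $\mathcal H\lesssim\delta_\eps^2$. Since $\|\tilde E\|_{H^N}\lesssim\|\tilde E\|+\|\rho[h]\|_{H^n}$, this and \eqref{Wa} prove \eqref{rate}. \qed

\begin{remark}\label{profiles}\rm
With Poisson's equation, the $i$-th profile of \cite{JLZ} solves a linear equation of the form \eqref{heq}. In it $U=U^P$, $\mathbf a=0$, $g=h$, and the field difference is $(\tilde E,0)$. The source $R$ is quadratic in the earlier profiles. The product estimates of Step 3 bound $\tn R_{n,1/\nu}+\|\kappa^{-1}\PP\hat R\|$ in $L^2_t$, provided we give up one derivative and divide $p_0$ by $4$ at each stage. Step 3, with \eqref{L2} used at all frequencies, then bounds the profile globally in time. So the profiles exist by induction, and the remainder is defined by the expansion.
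\end{remark}

\section{Appendix}

\subsection{Appendix A: collision estimates}
After the substitution $u\to u+v$, Leibniz' rule expresses $\partial_\beta\Gamma(g,h)$ as a sum of terms $\Gamma^0(\partial_{\beta_1}g,\partial_{\beta_2}h)$. Here $\Gamma^0$ is $\Gamma$ with its factor $\sqrt\mu(u)$ replaced by a derivative of $\sqrt\mu$, possibly of order zero. Put
\[
|G|_\star=|\jv G|+\sup_v|G|,\qquad J(G,H)=\min\{|G|_\star|H|_\nu,\ |G|_\nu|H|_\star\}.
\]
Estimates of the following type are standard; compare \cite[Section 3]{DLYZ}.

\begin{lemma}\label{coll}
Let $w=\jv^\ell e^{p\jv^2}$ with $\ell\ge0$ and $0\le p\le\frac1{16}$. Uniformly in $p$:

{\rm(a)} $|w\Gamma^0(g,h)|_{1/\nu}\lesssim J(wg,e^{p\jv^2}h)+J(e^{p\jv^2}g,wh)$. For $\gamma\ge0$,
\begin{equation}\label{hsc}
|\Gamma^0(g,h)|_{1/\nu}\lesssim|g|_\nu|h|+|g|\,|h|_\nu .
\end{equation}

{\rm(b)} $\langle w^2\nabla_v^lLg,\nabla_v^lg\rangle\ge\frac12|w\nabla_v^lg|_\nu^2-C\sum_{l'<l}|w\nabla_v^{l'}g|_\nu^2-C|g|_\nu^2$.
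\end{lemma}

\begin{proof}
(a) Conservation of energy gives $w(v)\lesssim w(v')e^{p\langle u'\rangle^2}+e^{p\langle v'\rangle^2}w(u')$. Apply Cauchy--Schwarz in $(u,\omega)$, using $\int|v-u|^\gamma\mu^{1/4}(u)\,du\lesssim\nu(v)$. In the gain term, also change variables from $(v',u')$ to $(v,u)$. The square of the left side is then bounded by integrals
\[
\iiint|v-u|^\gamma\mu^{1/4}(\tilde u)\,|G(v)|^2|H(u)|^2\,d\omega\,du\,dv,\qquad\tilde u\in\{u,u'\},
\]
where $(G,H)$ is one of the two pairs in (a). For $\gamma\ge0$, use $|v-u|^\gamma\lesssim\nu(u)+\nu(v)$. For $\gamma<0$, both $\langle u\rangle$ and $\jv$ are $O(\langle\tilde u\rangle\langle v-u\rangle)$. Hence
\[
|v-u|^\gamma\mu^{1/4}(\tilde u)\lesssim\min(\nu(u),\nu(v))\,(1+|v-u|^\gamma).
\]
Since $\int(1+|v-u|^\gamma)|G(v)|^2dv\lesssim|G|_\star^2$, (a) follows. This argument works for every $p\ge0$.

(b) We have $\partial_\beta Lg=\nu\partial_\beta g-K\partial_\beta g$ plus terms with fewer derivatives on $g$, and (a) bounds those terms. Let $T_R$ be mollification at scale $1/R$ followed by a cutoff at $|v|\sim R$.

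By compactness, $K(I-T_R)\to0$ in norm from $L^2(\nu)$ to $L^2(1/\nu)$. By (a) with the weight $w^2$, it is bounded from $L^2(w^4\nu)$ to $L^2(w^4/\nu)$, uniformly in $R$. By Stein--Weiss interpolation, it tends to zero from $L^2(w^2\nu)$ to $L^2(w^2/\nu)$. Fix $R$ large. Then
\[
|wK\partial_\beta g|_{1/\nu}\le\tfrac18|w\partial_\beta g|_\nu+C|wT_R\partial_\beta g|_\nu\le\tfrac18|w\partial_\beta g|_\nu+C_R|g|_\nu ,
\]
which gives (b).
\end{proof}

\subsection{Appendix B: a dispersive estimate}
The following is proved by the usual $TT^*$ argument \cite{GV}.

\begin{lemma}\label{disp}
Let $\Lambda=(2+|k|^2/\eps^2)^{1/2}$. Let $\hat\phi$ be supported in $|k|\ge\eps$, and let $I$ be an interval with $|I|\le2\eps^{-2}$. Then
\[
\int_I\|\nabla e^{\pm it\Lambda}\phi\|_\infty^2dt\lesssim\eps^{0.9}\|\phi\|_{1.95,3}^2 .
\]
\end{lemma}

\begin{proof}
For dyadic $\lambda\gtrsim\eps$, let $K_\lambda(t,x)$ be the kernel of $e^{it\Lambda}$ with a smooth radial cutoff to $r=|k|\sim\lambda$. There $\partial_r\Lambda\sim1/\eps$ and $|\partial_r^2\Lambda|\lesssim1/(\eps\lambda)$.

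Integrating over the angles gives $|K_\lambda|\lesssim\min(\lambda^3,\lambda^2/|x|)$. If $|x|\le c|t|/\eps$, one integration by parts in $r$ gives $|K_\lambda|\lesssim\eps\lambda^2/|t|$. Thus $|K_\lambda|\lesssim\lambda^3(1+\lambda|t|/\eps)^{-1}$ everywhere. By $TT^*$ and Young's inequality in time, the dyadic piece $\phi_\lambda$ satisfies
\[
\int_I\|\nabla e^{\pm it\Lambda}\phi_\lambda\|_\infty^2dt\lesssim\eps\lambda^4\log(2+\lambda\eps^{-3})\|\phi_\lambda\|^2\lesssim\eps^{0.9}\lambda^4\log(2+\lambda)\|\phi_\lambda\|^2 .
\]
Summing over $\lambda$ by Cauchy--Schwarz proves the lemma.
\end{proof}

\subsection{Appendix C: an example}
Fix $0<\varrho'<\frac32$ and define a real divergence-free field by
\[
\hat{\mathsf J}(k)=i\eta\,(k\times e_3)\,|k|^{\varrho'-5/2}e^{-|k|^2},\qquad0<\eta\ll1 .
\]
Then $\mathsf J\in\dot H^{-\varrho}$ for $\varrho<\varrho'$, and $\|\mathbf 1_{|D|<\eps}\mathsf J\|\sim\eps^{\varrho'}$. Take $E_0=B_0=0$ and $f_0=f_0^P=\zeta(|v|)\,\mathsf J\cdot\chi$, where $\zeta$ is a smooth cutoff normalized so that $j[f_0]=\mathsf J$. Then $F_0\ge0$ and $\rho[f_0]=0$.

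Since $\nabla\times\mathsf J\ne0$, the equations $\partial_tE^P=-j^P$ and $\nabla\times E^P=0$ are incompatible at $t=0$. This is the first assertion of Remark \ref{compare}(b).

Let $U$ be the VMB solution given by either theorem. In both cases $\sup_k|\hat S|_{1/\nu}\lesssim\||S|_{1/\nu}\|_{L^1_x}$ is bounded in $L^2(0,1)$, uniformly in $\eps$. By \eqref{L2},
\[
\|\mathbf 1_{|D|<\eps}U(t)\|\lesssim\eps^{\varrho'}+\eps^{3/2}\qquad(t\le1).
\]
For $|k|<\eps$, \eqref{KG} gives $|\partial_t^2\hat E_T|\lesssim|\hat U|+|\hat S|_{1/\nu}$. Since $E_T(0)=0$ and $\partial_tE_T(0)=-\mathsf J$,
\[
\|\mathbf 1_{|D|<\eps}(E_T(t)+t\mathsf J)\|\lesssim t^2\eps^{\varrho'}+\eps^{3/2}.
\]
The field $E^P$ is a gradient. At a small fixed time, and for all small $\eps$, we therefore have
\[
\|E-E^P\|\ge\|E_T\|\gtrsim\eps^{\varrho'} .
\]
Letting $\varrho'\downarrow\varrho$ shows that the exponent in \eqref{rate} cannot be increased. Letting $\varrho'\downarrow0$ shows that no power rate holds without a low frequency hypothesis.

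\end{document}
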